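\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title[$W_m$-algebras and Birkhoff coordinates]{$W_m$-algebras and global Birkhoff coordinates for closed convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\RR{\mathbb R}
\def\RP{\mathbb{RP}}
\def\Z{\mathbb Z}
\def\tr{\operatorname{tr}}
\def\T{\mathcal{T}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\CC{\mathcal{C}}
\def\So{\mathcal{S}}
\def\A{\mathcal{A}}
\def\Q{\mathcal{Q}}
\def\rd{\mathrm{d}}
\def\hm{\hat m}
\def\hL{\hat L}
\def\ep{\epsilon}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}
\begin{abstract}
In this paper we prove that the moduli space of closed convex $N$-gons in $\RP^{m-1}$, with its lattice $W_m$-bracket, has global real-analytic Birkhoff coordinates. When $N$ and $m$ are coprime the space is a standard symplectic $\RR^{(m-1)(N-m-1)}$, on which the whole hierarchy of fractional powers acts by rotations, and we identify a minimal set of Hamiltonians whose level sets are the invariant tori. We show that the result fails for locally convex polygons. We also prove that the kernel of the companion pre-symplectic form has dimension exactly $m-1$ at every point.
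\end{abstract}
\maketitle

\section{Introduction and Background}

The traces of the fractional powers of a periodic differential operator of order $m$ commute with respect to the Adler-Gelfand-Dickey bracket. For $m=2$, the case of the KdV equation, much more is known. There are global \emph{Birkhoff coordinates}, that is, Darboux coordinates $x_\alpha,y_\alpha$ in which every Hamiltonian depends only on the Casimirs and on the actions $\frac12(x_\alpha^2+y_\alpha^2)$; see \cite{KP}. The authors of \cite{HK} proved the same for the periodic Toda lattice. Such coordinates describe all real solutions at once, including those on singular level sets. Both results rest on a self-adjoint spectral problem of order two.

The lattice $W_m$-algebra is a Poisson bracket $\{,\}_1$ on twisted $N$-gons in $\RP^{m-1}$. It was defined in \cite{MW}, together with a companion bracket $\{,\}_2$, and it was described through difference operators in \cite{IM}. The authors of \cite{CM} lifted the two brackets to pre-symplectic forms. For coprime $N$ and $m$, the author of \cite{MB} proved (Theorem 7.2 there) that the Hamiltonians
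\[
\F_s(L)=\sum_{n=1}^N (L^{s/m})_0(n)
\]
commute for both brackets, where $L$ is the operator of the polygon, and that the kernel of the form $\omega_2$ lifting $\{,\}_2$ has dimension at least $m-1$. That theorem does not say how many of the $\F_s$ are independent, whether their flows are complete, or whether there are any Liouville tori.

The complex spectral theory of periodic difference operators goes back to \cite{vMM}. For triangular operators it is developed in \cite{Kr, IK}, and \cite{Kr} includes the operators of closed polygons. The closest global result over the reals is in \cite{KO}. There it is shown that isospectral sets of positively weighted dimer models are tori, and that the areas of the amoeba holes are global coordinates on Harnack curves with given boundary. These tori are Liouville tori of the integrable systems of \cite{GK}. Closed polygons lie outside this theory. They form a Poisson submanifold of codimension $m^2-1$, and their spectral curves have a point of multiplicity $m$, so they are not Harnack curves when $m\ge3$.

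In this paper we give the complete real picture on the moduli space $\CC$ of closed convex $N$-gons in $\RP^{m-1}$, which is the totally positive Grassmannian modulo its torus. Let $d=\gcd(N,m)$ and $2g=(m-1)(N-m-1)-(d-1)$. Our main result, Theorem \ref{main}, is a real-analytic Poisson diffeomorphism
\[
\CC\cong\RR^{d-1}\times\RR^{2g}
\]
in which the first factor consists of Casimirs, the second is a standard symplectic space, and the isospectral subsets of each leaf are the standard tori. No coprimality is needed. When $d=1$ it follows that all flows of the hierarchy are complete on $\CC$ and quasi-periodic. Moreover, the tori are exactly the common level sets of the $g$ Hamiltonians $\F_s$ with $s$ outside the semigroup generated by $m$ and $N-m$ (Theorem \ref{hier}). Convexity cannot be weakened to local convexity (Proposition \ref{star}). Finally, a short independent argument shows that the bound $m-1$ of \cite{MB} is an equality at every twisted polygon, convex or not (Theorem \ref{kernel}).

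Our substitute for self-adjointness is that the Floquet matrix of a closed convex polygon is totally nonnegative, in the cyclic sense, up to order $N-m$. This controls $N-m$ of its eigenvalues. The other $m$ are controlled by the Gale dual operator of \cite{MOST}, which commutes with $L$ by \cite{Kr}. Convexity was used to restrict a spectral curve in \cite{Iz}, for a different purpose. Our actions are modelled on those of \cite{FM}, their properness on \cite{KO}, and we integrate their flows by the factorization method of \cite{RS}.

\section{Lattice $W_m$-algebras and closed convex polygons}

Unless stated otherwise, $2\le m\le N-2$ and
\[
\hm=N-m,\quad d=\gcd(N,m),\quad \ep=(-1)^{\hm-1},\quad 2g=(m-1)(\hm-1)-(d-1).
\]
Let $(\T\psi)_n=\psi_{n+1}$. All difference operators have $N$-periodic coefficients. We write $K_+,K_0,K_-$ for the parts of $K$ of positive, zero and negative degree in $\T$, and $\langle K,K'\rangle=\sum_{n=1}^N(KK')_0(n)$. An operator $K$ acts on the space $\So_z$ of sequences with $\psi_{n+N}=z\psi_n$. Its matrix in the coordinates $\psi_1,\dots,\psi_N$ is denoted by $K(z)$. Thus $\T(z)=\sum_{n<N}E_{n,n+1}+zE_{N,1}$, and $\langle K,K'\rangle$ is the constant term of $\tr K(z)K'(z)$.

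A \emph{closed convex $N$-gon} is a sequence $\gamma_n\in\RR^m$ with $\gamma_{n+N}=(-1)^{m-1}\gamma_n$ and
\begin{equation}\label{convex}
[i_1,\dots,i_m]:=\det(\gamma_{i_1},\dots,\gamma_{i_m})>0\quad\text{for } i_1<\dots<i_m<i_1+N.
\end{equation}
We denote by $\CC$ the space of these polygons modulo linear maps and positive periodic rescalings of the vertices. For $m=3$ it is the space of ordinary convex plane $N$-gons modulo projective maps. The \emph{convex operator} of $\gamma$ is
\[
L=\sum_{i=0}^m c^i\T^i,\qquad c^i_n=\frac{[n,\dots,\widehat{n+i},\dots,n+m]}{[n+1,\dots,n+m]}>0,\qquad c^0=1 .
\]
By Cramer's rule, $\ker L\subset\So_\ep$ is spanned by the coordinates of $\sigma\gamma$, where $\sigma_n=(-1)^n$. Rescaling the vertices conjugates $L$ by a positive periodic sequence, which we call a gauge transformation. The quantities
\[
R(z,\mu)=\det(\mu-L(z)),\qquad \beta_r=\prod_{1\le n\le N,\ n\equiv r \bmod d}c^m_n\quad(r\in\Z/d)
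\]
are gauge invariant, and $\beta$ lies in $B=\{\beta\in\RR_{>0}^d:\prod\beta_r=1\}\cong\RR^{d-1}$. If $d=1$ there is a unique gauge with $c^m=1$, and then $D=(-1)^{m-1}\sigma L\sigma$ is the operator used in \cite{MB}. Passing from $D$ to $L$ preserves $\{,\}_1$ and changes $\F_s$ and $\{,\}_2$ by constant factors.

Convexity is an open condition on the subspace $\ker L\subset\So_\ep$. Hence
\begin{equation}\label{tangent}
\dot L=XL-LY
\end{equation}
is tangent to the convex operators whenever $X,Y$ are difference operators and $\dot L$ contains only $\T,\dots,\T^m$. Indeed, it corresponds to the motion $\dot\psi=Y\psi$ of the kernel.

On operators of order $m$ we represent covectors by $V=\sum_{i=0}^m\T^{-i}v^i$. The formula
\[
\{\F,\G\}_1=\langle r(LV)L-Lr(VL),W\rangle,\qquad r(K)=\tfrac12(K_+-K_-),
\]
with $V=\rd\F$ and $W=\rd\G$, defines a gauge invariant Poisson bracket. Its reduction by left and right multiplication is the lattice $W_m$-algebra \cite{IM}. Let $\Q\supset\CC$ be the space of operators of order $m$ with positive coefficients, modulo gauge. It has dimension $mN+1$. Its covectors are the $V$ with $(LV)_0=(VL)_0$, and up to gauge the Hamiltonian vector of such a $V$ is
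\begin{equation}\label{xi}
\xi_V=(LV)_+L-L(VL)_+ .
\end{equation}

\begin{proposition}\label{leaves}
There is an analytic diffeomorphism $\CC\cong B\times\RR^{2g}$ whose first component is $\beta$. The fibers $\CC_\beta$ of $\beta$ are symplectic leaves of a Poisson structure on $\CC$, induced by $\{,\}_1$.
\end{proposition}
\begin{proof}
We use the parametrization of totally positive matrices by initial minors \cite{GP, FZ}. In our notation it says that the $m\hm+1$ minors $[1,\dots,a,b+1,\dots,b+m-a]$ with increasing indices in $[1,N]$ give an analytic diffeomorphism from closed convex $N$-gons modulo $\mathrm{SL}(m)$ onto $\RR_{>0}^{m\hm+1}$. These minors include all the $[n,\dots,n+m-1]$. In their logarithms, rescalings act by translations and $\log\beta$ is a linear map onto $\log B$. Since $\dim\CC=m\hm+1-N=2g+d-1$, the first claim follows.

The operator $\xi_V$ has no constant term. It also equals $L(VL)_{\le0}-(LV)_{\le0}L$, so it has order at most $m$ and its top coefficient is $c^m_n(u_{n+m}-u_n)$, where $u=(VL)_0$. By \eqref{tangent} it is tangent to $\CC$, and it preserves $\beta$. It remains to show that the rank of the bracket is at least $2g$.

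Consider the pairs $(V,h)$, with $V$ a covector on $\Q$ and $h$ a periodic sequence, such that $\xi_V=[L,h]$. They form a space of dimension one more than the corank. For such a pair $Y=(VL)_++h$ satisfies $LY=((LV)_++h)L$, so it preserves $\ker L$. The operators $\sum_{i=0}^my^i\T^i$ with this property form a space of dimension at most $m^2+N$, because those vanishing on $\ker L$ are left multiples of $L$ by sequences. If $Y=0$, then $h=0$ and $V=\T^{-m}v$, and $(LV)_0=(VL)_0$ forces $c^mv$ to be $d$-periodic. So the corank is at most $m^2+N+d-1$, and the rank is at least $mN+1-(m^2+N+d-1)=2g$.
\end{proof}

\section{The spectrum of a convex polygon}

In this section we split $L(z)$, for real $z$, into blocks of size at most two, and we locate all the branch points of its spectrum. Recall that a nonnegative matrix is \emph{primitive} if one of its powers is positive.

\begin{lemma}\label{TP}
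Let $L$ be the operator of a closed convex $N$-gon with $N>m$, and let $1\le k\le N-m$. The entries of $\Lambda^kL(z)$ are polynomials in $t=(-1)^{k-1}z$ with nonnegative coefficients, and $\Lambda^kL(z)$ is primitive for $t>0$.
\end{lemma}
\begin{proof}
The first claim is clear for $k=1$, and we use induction on $k$, for all $N$ at once. The matrix $\Lambda^k\T(z)$ permutes the basis vectors $e_J$ up to factors $1$ or $t$. Relabelling the vertices, we therefore only need to consider columns $J$ with $N\in J$.

Row $n$ of $L$ is the linear relation among the vectors $\sigma_i\gamma_i$, $n\le i\le n+m$. Column $N$ of $L(z)$ has positive entries in rows $N-m,\dots,N$ and zeros elsewhere. For $N-m\le n<N$, subtract from row $n$ the multiple $a_n>0$ of the original row $n+1$ that cancels this entry. We obtain
\[
L(z)=U\tilde L(z),\qquad U=(1+a_{N-m}E_{N-m,N-m+1})\cdots(1+a_{N-1}E_{N-1,N}),
\]
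where all minors of $U$ are nonnegative and $\tilde L(z)e_N=e_N$.

Delete from $\gamma$ the vertices with index divisible by $N$. The result is a closed convex $(N-1)$-gon, with operator $L'$. The first $N-1$ rows of $\tilde L$ are the normalized relations among $m+1$ consecutive vertices of this polygon. Renumbering changes $\sigma_i$ by a sign in each period, so the upper left block of $\tilde L(z)$ is $L'(-z)$. Therefore
\[
\Lambda^kL(z)(e_{J'}\wedge e_N)=\Lambda^kU\big((\Lambda^{k-1}L'(-z)e_{J'})\wedge e_N\big).
\]
Since $(-1)^{k-2}(-z)=t$ and $k-1\le N-1-m$, the induction is complete.

The matrix $L(0)$ is unitriangular, so the diagonal entries of $\Lambda^kL(z)$ have constant term $1$. If $J'$ is obtained from $J$ by replacing some $n<N$ by $n+1\notin J$, the $(J,J')$ entry has constant term $c^1_n>0$. By relabelling, the entry that replaces $N$ by $1$ is also positive for $t>0$. These moves lead from any $k$-subset to any other, which gives primitivity.
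\end{proof}

The next lemma is Gale duality \cite{MOST, Kr} in the form that we need.

\begin{lemma}\label{dual}
There is an operator $\hL$ with $L\hL=\hL L=1-\ep\T^N$, and $L\mapsto\sigma\hL\sigma$ is a diffeomorphism between the convex operators of orders $m$ and $\hm$. Furthermore, $\det L(z)=(1-\ep z)^m$.
\end{lemma}
\begin{proof}
The central operator $1-\ep\T^N$ vanishes on $\ker L$, so it is divisible by $L$. The quotient $\hL$ commutes with $L$, has order $\hm$ and constant term $1$, and its kernel is $L(\So_\ep)$. The matrix $\Lambda^{\hm}L(\ep)$ has rank one and is primitive, so its image is spanned by a positive vector. Thus $\ker\hL$ is spanned by the coordinates of a closed convex $N$-gon in $\RR^{\hm}$, whose operator is $\sigma\hL\sigma$. The construction is an involution. Finally, $\det L(z)$ and $\det\hL(z)$ equal $1$ at $z=0$, vanish at $\ep$ to orders at least $m$ and $\hm$, and have product $(1-\ep z)^N$.
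\end{proof}

Order the eigenvalues of $L(z)$ so that $|\mu_1|\ge\dots\ge|\mu_N|$, and put $\RR_k=\{z\in\RR:(-1)^kz>0\}$. The Perron-Frobenius theorem, applied to $\Lambda^kL(z)$, gives
\begin{equation}\label{sep}
|\mu_k|>|\mu_{k+1}|\quad\text{on }\RR_{k-1}
\end{equation}
for $k\le\hm$. Now apply it to $\sigma\hL\sigma$, noting that $\sigma\So_z=\So_{(-1)^Nz}$. For $\hm\le k<N$ and $z\in\RR_{k-1}$, the $N-k$ largest eigenvalues of $\hL(z)$ are then strictly larger in modulus than the others. So \eqref{sep} also holds for $k>\hm$, provided $z\ne\ep$.

For $1\le k<N$ and $z\in\RR_k$, the pair $\mu_k,\mu_{k+1}$ therefore defines a real invariant plane $E_k(z)$, depending analytically on $z$ and $L$. For $k>\hm$ we regard it as a spectral subspace of $\hL(z)$, so that it is defined and analytic at $z=\ep$ too. Notice that $\ep\notin\RR_{\hm}$. Define the invertible maps
\[
A_k(z)=L(z)|_{E_k(z)}\quad(k\le\hm),\qquad A_k(z)=\big(\hL(z)|_{E_k(z)}\big)^{-1}\quad(k>\hm),
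\]
and let $\delta_k=(\tr A_k)^2-4\det A_k$. The eigenvalues of $A_k$ are $\mu_k$ and $\mu_{k+1}$, divided by $1-\ep z$ if $k>\hm$. They tend to $1$ as $z\to0$, so $\det A_k>0$.

To see what happens at infinity, note that $L(w^N)$ is conjugate to $\sum_ic^iw^i\T(1)^i$, and that $c^m\T(1)^m$ is a weighted permutation with $d$ cycles, of weights $\beta_r$. Hence
\begin{equation}\label{infty}
w^{-mN}R(w^N,w^mx)\longrightarrow\prod_r(x^{N/d}-\beta_r)\qquad(w\to\infty),
\end{equation}
and the left side is a polynomial in $x$ and $w^{-d}$.

We will use the regular polygon as a base point. Let $\Lambda_k=\{1-k,3-k,\dots,k-1\}$ and let $\mathbf e_w$ be the sequence $(w^n)$. For $\varrho>0$, the minors of the sequences $\mathbf e_w$ with $w=\varrho e^{i\pi l/N}$, $l\in\Lambda_k$, are a common constant times $\varrho^{\sum i_a}\prod_{a<b}\sin\frac{\pi(i_b-i_a)}N$. These numbers are positive for increasing indices in $[1,N]$. Taking $k=m$ and $\varrho=1$ we get a closed convex polygon, the \emph{regular} one. Its operators are $L_*=p(\T)$ and $\hL_*=\hat p(\T)$, where
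\[
p(w)=\prod_{l\in\Lambda_m}(1+e^{i\pi l/N}w),\qquad \hat p(w)=\prod_{l\in\Lambda_{\hm}}(1-e^{i\pi l/N}w).
\]
The same minors give a positive eigenvector, hence the Perron vector, of each of the primitive matrices used above. It follows that for $L_*$ the plane $E_k(z)$ is spanned by the real and imaginary parts of $\mathbf e_w$, where $w=|z|^{1/N}e^{i\pi k/N}$.

We orient $E_k(z)$ by this basis at $L_*$, and by continuity on the contractible space of convex operators. If $\delta_k<0$, let $\nu$ be the eigenvalue of $A_k$ whose eigenvector has positively oriented real and imaginary parts. Otherwise let $\nu$ be either eigenvalue. Then $\nu/|\nu|$ is continuous in $(z,L)$. Write it as $e^{i\pi\rho_k}$, with $\rho_k$ continuous and $\rho_k\to0$ as $z\to0$. Clearly $\delta_k\ge0$ if and only if $\rho_k\in\Z$.

\begin{lemma}\label{rot}
As $z\to\infty$ in $\RR_k$, the function $\rho_k$ tends to $h_k=\frac1N\min\big(km,(N-k)\hm\big)$. The set $\A=\{(k,j)\in\Z^2: 0<k<N,\ 0<j<h_k\}$ has $g$ elements.
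\end{lemma}
\begin{proof}
By \eqref{infty}, the distance from $N\rho_k$ to $\Z$ tends to zero, locally uniformly in $L$. So the limit exists and does not depend on $L$, and we may take $L=L_*$. If $k\le\hm$, then $\nu=p(w)$, and the argument of the factor $1+|w|e^{i\pi(k+l)/N}$ changes by $\pi(k+l)/N\in(-\pi,\pi)$. The total is $\pi km/N$. If $k>\hm$, then $\nu=1/\hat p(w)$, and the argument of each factor of $\hat p$ changes by $\pi(k+l-N)/N\in(-\pi,\pi)$. The total for $\nu$ is $\pi(N-k)\hm/N$.

There are $\frac12((m-1)(N-1)-d+1)$ pairs with $0<k<N$ and $0<j<km/N$. For $k>\hm$ we have $h_k=km/N-(k-\hm)>0$, which removes $\frac12m(m-1)$ of them and leaves $g$.
\end{proof}

For $\alpha=(k,j)\in\A$ we define the \emph{gap} $G_\alpha=\rho_k^{-1}(j)$, a nonempty compact subset of $\RR_k$.

\begin{proposition}\label{gaps}
Each gap $G_{k,j}$ is either an interval whose ends are simple zeros of $\delta_k$, or a point which is a double zero. The only other possible component of $\{\delta_k\ge0\}$ is an unbounded one, and $\delta_k>0$ in the interior of every component. For non-real $z$ the spectrum of $L(z)$ is simple.
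\end{proposition}
\begin{proof}
Let $\Delta(z)$ be the discriminant of $R$ in $\mu$. On each real half-line $\Delta$ is the product of $(1-\ep z)^{m(m-1)}$, of the $\delta_k$ defined there, and of a nonvanishing analytic function. The first factor comes from the last $m$ eigenvalues. No $\delta_k$ vanishes identically, because $\rho_k$ is not constant. Hence $\Delta\neq0$.

Suppose that a monic polynomial of degree $N$ depends analytically on a parameter and has $q$ distinct roots at some value of it. Then its discriminant vanishes there to order at least $N-q$, the corank of the Sylvester matrix. Thus $z^{N-1}$ divides $\Delta$. Let $d'$ be the number of distinct $\beta_r$. The same fact, applied to \eqref{infty} with parameter $w^{-d}$ and $q=d'N/d$, gives $\deg\Delta\le m(N-1)-(d-d')$. So $\Delta/\big(z^{N-1}(1-\ep z)^{m(m-1)}\big)$ is a polynomial of degree at most
\[
(m-1)(N-1)-m(m-1)-(d-d')=2g+d'-1 .
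\]

Every component of a gap accounts for at least two of its zeros, since an isolated point of $\{\delta_k\ge0\}$ is a zero of even order. By \eqref{infty} there are $d'-1$ values of $k$ for which $|\mu_k/\mu_{k+1}|$ has a limit greater than $1$ at infinity. For each of them $\{\delta_k\ge0\}$ has an unbounded component, whose end is one more zero. We have found $2g+d'-1$ zeros, so there are no others and no higher multiplicities.
\end{proof}

In particular $G_{k,j}$ is the $j$th component of $\{\delta_k\ge0\}$ counted from the origin, so it is determined by $R$.

\section{Action variables and their flows}

For $\alpha=(k,j)\in\A$ define
\[
I_\alpha=\frac1{2\pi}\int_{G_\alpha}\log\left|\frac{\mu_k}{\mu_{k+1}}\right|\frac{|\rd z|}{|z|}\ \ge0 .
\]
It depends only on $R$, and it vanishes exactly when $G_\alpha$ is a point.

Let $\Gamma$ be the boundary of a thin rectangle around $G_\alpha$, symmetric about the real axis, with $\ep\notin\Gamma$ and with $0$ outside. We take it so thin that on the closed rectangle $A_k$ and the spectral projector $\Pi$ onto $E_k$ are holomorphic, $\delta_k$ has only the two zeros $z_1,z_2\in G_\alpha$, and the eigenvalues of $(-1)^jA_k$ have positive real part. Off the gap we can write $\sqrt{\delta_k}=iu(z)\sqrt{(z-z_1)(z-z_2)}$, where the last root is asymptotic to $z$, and $u$ is holomorphic, nonvanishing, and real on the real axis. Put $\nu=\frac12(\tr A_k+\sqrt{\delta_k})$. Shrinking $\Gamma$ to the gap we get
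\begin{equation}\label{contour}
I_\alpha=\frac1{2\pi}\oint_\Gamma\log\big((-1)^j\nu\big)\frac{\rd z}z
\end{equation}
for a choice of the sign of $u$ that depends only on $\alpha$. The same contour serves for nearby convex operators, and on $\Gamma$ the eigenvalue of $L(z)$ corresponding to $\nu$ is simple. Hence $I_\alpha$ is locally an analytic function of the coefficients of $R$, even where the gap closes.

\begin{proposition}\label{proper}
The maps $L\mapsto R$ and $L\mapsto(\beta,I)$ are proper on $\CC$.
\end{proposition}
\begin{proof}
Take a sequence on which $R$ is bounded. The matrix $L(1)$ is primitive. In the gauge where its Perron vector is constant, $\sum_ic^i_n$ is its spectral radius, so all the $c^i_n$ are bounded. As $\prod_nc^m_n=1$, the $c^m_n$ are also bounded away from zero. Normalize $\gamma_1,\dots,\gamma_m$ to be the standard basis. A subsequence then converges to a closed polygon whose minors \eqref{convex} are nonnegative, and positive for consecutive indices.

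We claim that they are all positive. Let $S\cup\{a,c\}$ be a nonconsecutive index set with minimum $a$, maximum $c$ and first omitted index $b$, and let $e=c+1$. With indices sorted, the Pl\"ucker relation gives
\[
[S,a,c][S,b,e]=[S,a,b][S,c,e]+[S,a,e][S,b,c]\ge[S,a,b][S,c,e],
\]
where $[S,a,e]=0$ if $e=a+N$. The right side is positive by lexicographic induction on $(c-a,b-a)$. So the limit is convex, and $R$ is proper.

Now suppose that $\beta$ stays in a compact set while $R$ is unbounded. We must show that $I$ is unbounded. By \eqref{infty}, $R=\sum r_{kj}z^j\mu^{N-k}$ with $(k,j)$ in the triangle $0\le k\le N$, $0\le j\le km/N$. The coefficients on its three sides are those of $(\mu-1)^N$, of $\pm(1-\ep z)^m$ and of the limit in \eqref{infty}, so they are bounded. Let $\kappa=\max\log|r_{kj}|$. Pass to a subsequence on which $\kappa\to\infty$ and $\kappa^{-1}\log|r_{kj}|\to\ell_{kj}\in[-\infty,1]$. Near the origin, the maximum of the affine functions $\ell_{kj}+jx+(N-k)y$ is attained only by interior points of the triangle. Choose a closed square $Q\subset\{x>0\}$ near the origin on which one of them, indexed by $(k,j)$, is strictly the largest.

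For large $\kappa$, the monomial $r_{kj}z^j\mu^{N-k}$ dominates the sum of all the others whenever $(\log|z|,\log|\mu|)\in\kappa Q$. By Rouch\'e's theorem, $|\mu_k|>|\mu|>|\mu_{k+1}|$ for all such $(z,\mu)$. So the corresponding interval of $\RR_k$ lies in a component of $\{\delta_k\ge0\}$. If this component is a gap $G_\alpha$, then $2\pi I_\alpha\ge\kappa^2\operatorname{area}(Q)$, as required.

Suppose instead that it is unbounded, and fix $(\log\varrho,\log|\mu|)\in\kappa Q$. The $k$ largest eigenvalues are separated from the others on the circle $|z|=\varrho$. They are also separated on both real rays outside it, by \eqref{sep} and Proposition \ref{gaps}. Off the real axis the spectrum is simple, so this group of eigenvalues continues to all of $|z|\ge\varrho$. Its product $f$ is holomorphic, has no zeros because $\varrho>1$, and grows like $|z|^{km/N}$. So its winding number on the circle is $km/N$. The homotopy $\prod_{i\le k}(t\mu-\mu_i)\prod_{i>k}(\mu-t\mu_i)$, $0\le t\le1$, shows that $R(\cdot,\mu)$ has the same winding number. But that number is $j<km/N$, a contradiction.
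\end{proof}

\begin{proposition}\label{periodic}
The Hamiltonian vector fields $\xi_\alpha$ of the $I_\alpha$ commute and preserve $R$, and their flows on $\CC$ are complete and $2\pi$-periodic. If $\xi_\alpha$ vanishes at a point, so does $I_\alpha$.
\end{proposition}
\begin{proof}
For $z$ near $\Gamma$, let $P(z)$ be the rank one spectral projector corresponding to $\nu$. Define a two-sided series $V$ in $\T$ by
\[
\langle V,K\rangle=\frac1{2\pi}\oint_\Gamma\tr\big(P(z)L(z)^{-1}K(z)\big)\frac{\rd z}z
\]
for all difference operators $K$. By \eqref{contour}, $V$ restricts to $\rd I_\alpha$ on $\CC$, and $VL=LV$. The terms of $V$ of degree outside $[-m,0]$ contribute nothing to \eqref{xi}. So $\xi_\alpha$ lifts to the gauge equivariant field $\dot L=[(VL)_+,L]$. The matrix of $(VL)_+$ is the expansion at $\zeta=0$ of
\[
X(\zeta)=\frac1{2\pi}\oint_\Gamma\Big(P_>(z)+\frac{\zeta}{z-\zeta}P(z)\Big)\frac{\rd z}z,
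\]
where $P_>$ is the strictly upper triangular part of $P$. This expansion is real, because complex conjugation reverses $\Gamma$ and exchanges $P$ with $\Pi-P$, and $\Pi$ is holomorphic inside $\Gamma$.

The integral defines a holomorphic function $X^\inn$ inside $\Gamma$ and a holomorphic function $X^\out$ outside, including at infinity. On $\Gamma$ we have $X^\inn-X^\out=iP$, and $X^\out(0)$ is strictly upper triangular. Since $P$ commutes with $L$,
\begin{equation}\label{lax}
\dot L(\zeta)=[X(\zeta),L(\zeta)]
\end{equation}
holds on both sides of $\Gamma$. Thus $R$ is conserved, and with it all the actions, so the $\xi_\alpha$ commute. By Proposition \ref{proper} the flow is complete, and hence so is its equivariant lift. The contour can be kept fixed along the flow.

On each side of $\Gamma$ solve $\dot\Phi=X\Phi$ with $\Phi|_{t=0}=1$. Then $L_t=\Phi L\Phi^{-1}$, and on $\Gamma$ we have $P_t=\Phi^\out P(\Phi^\out)^{-1}$. It follows that $\Xi=(\Phi^\out)^{-1}\Phi^\inn$ satisfies $\dot\Xi=iP\Xi$, that is, $\Xi=e^{itP}$. At $t=2\pi$ the two functions $\Phi$ therefore agree on $\Gamma$. By Liouville's theorem they equal one constant matrix. It is upper unitriangular, by its value at $\zeta=0$. It is also lower triangular, because $X^\out(\infty)$ is. So it is the identity, and $L_{2\pi}=L$.

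Suppose that $\xi_\alpha$ vanishes at the class of $L$. Then $L_t=e^{th}Le^{-th}$ for a real sequence $h$, and periodicity forces $L_t=L$. Hence $e^{2\pi X^\out}=1$. So $X^\out(\zeta)$ is diagonalizable with constant eigenvalues, which vanish at $\zeta=0$. Thus $X^\out=0$, and $P=-iX^\inn$ extends holomorphically inside $\Gamma$. So do $\nu=\tr(PA_k\Pi)$ and $\sqrt{\delta_k}$. Therefore $\delta_k$ has no simple zero there, and $G_\alpha$ is a point.
\end{proof}

We have obtained an analytic Hamiltonian action of the torus $\mathbb T=(\RR/2\pi\Z)^{\A}$ on $\CC$.

\begin{lemma}\label{weights}
The regular polygon is fixed by $\mathbb T$. The tangent space to its leaf is a sum of $g$ planes, on which the $g$ factors of $\mathbb T$ act separately by standard rotations. In particular, the action is effective.
\end{lemma}
\begin{proof}
At $L_*$ we have $\delta_k\le0$, so each gap is a point $z_\alpha$. The projector $P(z)$ is the one onto $\mathbf e_{w(z)}$ for a branch $w(z)$ of $z^{1/N}$, and it is holomorphic inside $\Gamma$. Hence $X^\out=0$, $X^\inn=iP$, and $L_*$ is fixed. We choose the contours to avoid all the points $z_\alpha$.

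Fix $\alpha=(k,j)$ with $k\le\hm$, and let $w=|z_\alpha|^{1/N}e^{i\pi k/N}$, so that $p(w)=p(\bar w)\ne0$. For a tangent vector $K$ at $L_*$, let $b_\alpha(K)$ be the coefficient of $\mathbf e_{\bar w}$ in $K\mathbf e_w$, in the eigenbasis of $\T(z_\alpha)$. This coefficient vanishes for every commutator with $L_*(z_\alpha)$, so $b_\alpha$ is a complex covector on $\CC$. The linearization of \eqref{lax} is $\dot K=[X,K]+[\delta X,L_*]$. Evaluating it at $z_\alpha$, we get $\dot b_\alpha=\pm ib_\alpha$ along $\xi_\alpha$ and $\dot b_\alpha=0$ along the other $\xi_{\alpha'}$.

Next we check that $b_\alpha\ne0$. Let $\eta=\bar w/w$, a nontrivial $N$th root of unity, and let $f(u)$ be the greatest common divisor of $p(u)$ and $p(\eta u)$. Its degree is less than $m$, since $p(0)p'(0)\ne0$. Write $uf(u)=x(u)p(u)-p(\eta u)y(u)$. Then
\begin{equation}\label{mode}
K=\mathbf e_\eta\T f(\T)=\mathbf e_\eta x(\T)L_*-L_*\mathbf e_\eta y(\T)
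\end{equation}
is a complexified tangent vector by \eqref{tangent}, and $b_\alpha(K)=wf(w)\neq0$.

For $k>\hm$ we argue in the same way with $\hL$ and $\hat p$, using Lemma \ref{dual} and the fact that $\hL$ also satisfies \eqref{lax}. So each basic character of $\mathbb T$ occurs in the tangent space to $\CC$. As $\beta$ is invariant, they all occur in the tangent space to the leaf, which has dimension $2g$.
\end{proof}

\section{Global Birkhoff coordinates}

We can now prove our main result.

\begin{theorem}\label{main}
Let $2\le m\le N-2$. There is a real-analytic diffeomorphism
\[
\big(\beta,(x_\alpha,y_\alpha)_{\alpha\in\A}\big):\CC\to B\times\RR^{2g}
\]
with the following properties:
\begin{enumerate}
\item[1.] The $\beta_r$ are Casimirs of $\{,\}_1$, we have $\{x_\alpha,y_\alpha\}_1=1$, and the brackets of all other pairs of coordinates vanish.
\item[2.] $I_\alpha=\frac12(x_\alpha^2+y_\alpha^2)$, and the regular polygon is the origin of the leaf $\beta=(1,\dots,1)$.
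\item[3.] Two polygons in the same leaf have the same polynomial $R$ if and only if they have the same actions $I$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $g>0$. We will construct a dilation on each leaf and then linearize it. All differential forms below are taken along the leaves.

Let $\Omega$ be the symplectic form, with the sign chosen so that $\iota_{\xi_\alpha}\Omega=-\rd I_\alpha$. By Proposition \ref{leaves} and the homotopy formula, $\Omega=\rd\lambda$ with $\lambda$ analytic on $\CC$. By averaging we make $\lambda$ invariant under $\mathbb T$. Put $J_\alpha=\lambda(\xi_\alpha)$. Cartan's formula gives $\rd J_\alpha=\rd I_\alpha$, so $J_\alpha-I_\alpha$ is a function of $\beta$. The invariant vector field $Z$ defined by $\iota_Z\Omega=\lambda$ satisfies
\begin{equation}\label{liou}
\mathcal L_Z\Omega=\Omega,\qquad ZJ_\alpha=J_\alpha .
\end{equation}

Let $J=\sum t_\alpha J_\alpha$, with the $t_\alpha$ positive and rationally independent. On each leaf $J$ is bounded below, and it is proper by Proposition \ref{proper}. Since $ZJ=J$, the flow $\phi_t$ of $Z$ is complete and $J\ge0$. The critical points of $J$ are the fixed points of $\mathbb T$, where $J=0$, and conversely every zero of $J$ is critical. So the fixed points in a leaf form the nonempty compact set $J^{-1}(0)$.

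The action is effective and $\CC$ is connected, so the isotropy representation at a fixed point is faithful. It is trivial transversally to the leaf. A faithful representation of $\mathbb T$ on $\RR^{2g}$ has no nonzero fixed vector, so each leaf contains finitely many fixed points. Every backward orbit of $Z$ converges to one of them, and their basins are open. As the leaf is connected, there is exactly one, which we call $o(\beta)$. The fixed set is an analytic submanifold on which $\beta$ is a bijective local diffeomorphism, so $o(\beta)$ is analytic. By continuity, the representation on $T_{o(\beta)}\CC_\beta$ is the one in Lemma \ref{weights}. By Proposition \ref{periodic} we have $I_\alpha(o(\beta))=0$, and hence $J_\alpha=I_\alpha$.

The invariant field $Z$ vanishes at $o(\beta)$. By \eqref{liou}, its linear part is $\frac12$ times the identity plus an infinitesimal symplectic map commuting with $\mathbb T$. That map is a combination of the $g$ rotations, with analytic coefficients $s_\alpha(\beta)$. Replace $Z$ by $Z-\sum s_\alpha(\beta)\xi_\alpha$. Then \eqref{liou} still holds, and in an analytic chart $u$ centered at $o(\beta)$ we have $Z=\frac12u+O(|u|^2)$. As in Poincar\'e's linearization theorem, the limit
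\[
\Theta(u)=\lim_{t\to+\infty}e^{t/2}\phi_{-t}(u)
\]
exists uniformly on a complex neighborhood in $(u,\beta)$, since the $t$-derivative is $O(e^{-t/2})$. It is tangent to the identity, it does not depend on the chart as a map into $T_{o(\beta)}\CC_\beta$, and $\Theta\circ\phi_t=e^{t/2}\Theta$. The flow is complete and all backward orbits converge to $o(\beta)$. So this relation extends $\Theta$ to a diffeomorphism of $\CC_\beta$ onto $T_{o(\beta)}\CC_\beta$, analytic jointly with $\beta$.

After this change of variables, \eqref{liou} says that $\Omega$ has constant coefficients and that each $I_\alpha$ is a quadratic form. This form is nonnegative and generates the standard rotation of the $\alpha$th plane. It is therefore $\frac12(x_\alpha^2+y_\alpha^2)$ in suitable linear Darboux coordinates on that plane. These can be chosen analytically in $\beta$, by parallel transport along rays in $\log B$. This proves 1 and 2. Finally, $I$ is determined by $R$, while $R$ is invariant under $\mathbb T$, whose orbits are the level sets of $(\beta,I)$. This proves 3.
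\end{proof}

The coordinates also describe the twisted $q$-gons that close up into convex $N$-gons, that is, the fixed points of $\tau^q$, where $\tau$ is the relabelling $\gamma_n\mapsto\gamma_{n+1}$.

\begin{corollary}
Let $q$ divide $N$. The fixed set of $\tau^q$ in $\CC$ is given by $\beta_{r+q}=\beta_r$ for all $r$, and $x_{k,j}=y_{k,j}=0$ whenever $N\nmid kq$.
\end{corollary}
\begin{proof}
The map $\tau:L\mapsto\T L\T^{-1}$ is Poisson, preserves $R$ and shifts the $\beta_r$. Over the connected set where $\beta_{r+q}=\beta_r$, the map $\tau^q$ acts on each $g$-dimensional orbit by a translation of order dividing $N$. By continuity it is a single element of $\mathbb T$. At $L_*$ it multiplies $b_{k,j}$ by $e^{-2\pi ikq/N}$, and the claim follows.
\end{proof}

\section{The hierarchy of fractional powers}

From now on $N$ and $m$ are coprime, $c^m=1$, and $L^{1/m}=\T+\dots$ is the periodic $m$th root. Let $\Sigma$ be the set of positive integers outside the additive semigroup generated by $m$ and $\hm$. By Sylvester's theorem it has $g=\frac12(m-1)(\hm-1)$ elements. They are the positive numbers $m\hm-am-b\hm$ with $a,b\ge1$, and each is written in this way only once.

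\begin{theorem}\label{hier}
On $\CC\cong\RR^{2g}$ every $\F_s$ is an analytic function of $I$. Its flow is complete, and it rotates each plane $(x_\alpha,y_\alpha)$ with the conserved frequency $\partial\F_s/\partial I_\alpha$. The map $I\mapsto(\F_s)_{s\in\Sigma}$ is injective and has invertible Jacobian on the whole closed orthant $\RR_{\ge0}^g$.

Consequently, every nonempty common level set of the $\F_s$, $s\in\Sigma$, is a single torus. Its dimension and the rank of the $\rd\F_s$ along it both equal the number of nonzero actions.
\end{theorem}
\begin{proof}
Give $z$ weight $N$ and $\mu$ weight $m$, and let $R_*$ be the polynomial of $L_*$. For a convex $L$, the difference $R-R_*$ is divisible by $z$. It has weighted degree less than $mN$ by \eqref{infty}. It vanishes to order at least $m$ at $(\ep,0)$, because $L(\ep)$ and $L_*(\ep)$ have corank $m$. Therefore
\[
R=R_*+\sum_{s\in\Sigma}t_s\,z(1-\ep z)^{b-1}\mu^{a+m-b},\qquad s=m\hm-am-b\hm,
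\]
where the term with $t_s$ has weighted degree $mN-s$.

Since $\T^m-1$ is invertible on periodic sequences of mean zero, we can solve $L=\Psi\mu(\T)\Psi^{-1}$ term by term. Here $\Psi=1+O(\T^{-1})$ is periodic and $\mu(w)=w^m(1+O(w^{-1}))$ has constant coefficients. Then $\F_s$ is $N$ times the constant term of $\mu(w)^{s/m}$. By the Cayley-Hamilton theorem, $R(w^N,\mu(w))=0$. The limit in \eqref{infty} is $x^N-1$, so this equation determines $\mu(w)$, and $t_s$ first appears in $w^{-m}\mu(w)$ as $\pm t_sw^{-s}/N$. Hence all the Hamiltonians are polynomials in the $t_s$, and for $s\in\Sigma$
\[
\F_s=\pm\frac sm\,t_s+(\text{a polynomial in the }t_{s'}\text{ with }s'<s).
\]
Thus $(t_s)\mapsto(\F_s)_{s\in\Sigma}$ is a polynomial automorphism of $\RR^g$.

By Theorem \ref{main} the $t_s$ are analytic and invariant under the rotations, so they are analytic functions of $I$ up to the boundary of the orthant. Conversely $I$ is determined by $R$, and by \eqref{contour} it is locally an analytic function of the $t_s$. So $I\mapsto(t_s)$ is injective with invertible Jacobian. The rest follows from Theorem \ref{main}.
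\end{proof}

It is natural to ask whether convexity can be replaced by \emph{local convexity}, meaning that all the $c^i_n$ are positive. It cannot. In Birkhoff coordinates the derivative of a flow grows at most linearly in time, so the linearization at any equilibrium has imaginary spectrum.

\begin{proposition}\label{star}
Let $m=3$ and let $N\ge7$ be coprime to $6$. The regular star $N$-gon with winding number two is closed and locally convex. It is an exponentially unstable equilibrium of the flow of $\F_1$ on closed polygons.
\end{proposition}
\begin{proof}
Let $\theta=\pi/N$. The operator of this polygon is $p(\T)$, where now $p(u)=1+au+au^2+u^3$ and $a=1+2\cos4\theta>0$. By \cite[Theorem 7.3]{MB} the flow is $\dot L=\frac13[(L^{1/3})_{\ge0},L]$. Its linearization at $p(\T)$ has the form $\dot K=\frac13[\T,K]+[\delta X,p(\T)]$.

Put $w=xe^{-i\theta}$ and $w'=xe^{i\theta}$, so that $w^N=w'^N$. We have $p(w)=p(w')$ if
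\[
(4\cos^2\theta-1)x^2+2ax\cos\theta+a=0 .
\]
The discriminant is $4a\sin^2\theta\,(1-16\cos^4\theta)<0$, so the two roots are conjugate and not real. As in Lemma \ref{weights}, the coefficient $b(K)$ of $\mathbf e_{w'}$ in $K\mathbf e_w$ is gauge invariant, and $\dot b=\frac13(w'-w)b=\frac{2i}3x\sin\theta\;b$. For one of the roots this exponent has positive real part. Finally, with $\eta=e^{2i\theta}$ the roots of $p$ are $-1$ and $-\eta^{\pm2}$, so $p(u)$ and $p(\eta u)$ are coprime. By \eqref{mode}, $K=\mathbf e_\eta\T$ is tangent to the closed polygons, and $b(K)=w\ne0$.
\end{proof}

We finish with the kernel of $\omega_2$. Here $L=1+c^1\T+\dots+c^{m-1}\T^{m-1}+\T^m$ is arbitrary, and so is the period $N$, as long as it is coprime to $m$. By \cite[Section 5]{MB} the companion bracket is
\[
\{\F,\G\}_2=\pm\langle[L,V]_+,W\rangle,
\]
where $V$ and $W$ are the parts of $\rd\F$ and $\rd\G$ in degrees $-1,\dots,1-m$. The form $\omega_2$ is defined on the $N(m-1)$-dimensional manifold of twisted polygons with a given monodromy and with $[n,\dots,n+m-1]=1$ for all $n$. By \cite[Theorems 4.2 and 6.1]{MB}, $\omega_2(X^\G,X^\F)=\pm\{\F,\G\}_2$. The vector field $X^\F$ on this manifold moves $\psi\in\ker L$ by $\dot\psi=r(\tilde VL)\psi$, where $\tilde V$ is the differential of the left-right invariant extension of $\F$.

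\begin{theorem}\label{kernel}
At every point, the kernel of $\{,\}_2$ has basis $\rd\F_1,\dots,\rd\F_{m-1}$, and the kernel of $\omega_2$ has basis $X^{\F_1},\dots,X^{\F_{m-1}}$. In particular, both have dimension exactly $m-1$.
\end{theorem}
\begin{proof}
For $1\le i<m$, the covector $\frac m{m-i}\rd\F_{m-i}$ is $L^{-i/m}$ with its terms of degree at most $-m$ removed. It lies in the kernel, as observed in \cite{MB}, and its leading term is $\T^{-i}$. Conversely, let $V=v\T^{-i}+\dots$ satisfy $[L,V]_+=0$. The coefficient of $\T^{m-i}$ gives $v_{n+m}=v_n$, so $v$ is constant. We subtract a multiple of $\rd\F_{m-i}$ and repeat. This proves the first claim.

For the second, it is enough to show that $\rd\F\mapsto X^\F$ is an isomorphism at each point. Left-right invariance gives $(\tilde VL)_0=0$, so $\dot\psi=(\tilde VL)_+\psi$ on $\ker L$. The operator $(\tilde VL)_+$ contains only $\T,\dots,\T^m$, and $m$ consecutive values of $\psi\in\ker L$ are arbitrary. Thus $X^\F=0$ implies $(\tilde VL)_+=0$. Then $\tilde V$ has no terms of degree above $-m$, and $\rd\F=0$. The map is therefore injective, and both spaces have dimension $N(m-1)$.
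\end{proof}

\end{document}
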